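# Mutual Exclusivity of Selective and Exhaustive Elicitability from a Single Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set-valued functional is selectively elicitable if its elements are the minimisers of an expected score, and exhaustively elicitable if the set itself is the only minimiser. Fissler, Frongillo, Hlavinová and Rudloff proved that a functional with the proper-subset property cannot be both. We give a simpler proof under the same hypotheses. One inequality shows that an inclusion between values of an elicitable functional can be expressed through equalities of values alone. Applying this to $T$ and to $F\mapsto\{T(F)\}$ gives the theorem. We also show by example that the two corresponding types of identifiability are not mutually exclusive, which answers a question left open in their paper.

## 1 Introduction

Competing forecasts are usually ranked by their average scores, and the ranking is meaningful only if the score favours correct forecasts. When the target is a set, such as the interval of medians or the set of modes, a forecast can be correct in two ways: it can name one element of the set, or the whole set. Fissler, Frongillo, Hlavinová and Rudloff (2021), henceforth FFHR, call such forecasts *selective* and *exhaustive*. Their main result, Theorem 3.7, says that under a mild non-degeneracy condition no functional is elicitable in both senses. (Numbered references follow the arXiv versions.)

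The original proof treats the two senses separately. It introduces a refined convex level sets property, CxLS\*, and derives it from the selective score. A second, different argument shows that this property is incompatible with an exhaustive score.

In this note, one argument serves for both scores. For an elicitable functional, $T(G)\subseteq T(F)$ holds exactly when mixing $F$ into $G$ never changes the value of $T$ (Proposition 3.1). The latter condition reads the same for $T$ and for $F\mapsto\{T(F)\}$, and inclusion between singletons is equality. This proves the theorem (Theorem 3.2).

Section 2 fixes the definitions. Section 3 contains the proof, which relies on no outside result, and two complements. Section 4 compares it with earlier arguments and records what it owes to them.

## 2 Two notions of elicitability

Let $\mathcal M$ be a class of probability distributions on an observation domain $\mathsf O$. A *scoring function* on an action domain $\mathsf A$ is a map $S\colon\mathsf A\times\mathsf O\to(-\infty,\infty]$ such that

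$$
\bar S(x,F):=\int S(x,y)\,\mathrm dF(y)
$$

is a real number for all $x\in\mathsf A$ and $F\in\mathcal M$. This finiteness is also a standing assumption in FFHR. We require neither convexity of $\mathcal M$ nor any structure on $\mathsf A$.

**Definition 2.1 (Elicitability).**

(i) A functional $T\colon\mathcal M\to2^{\mathsf A_{\rm sel}}$ is *selectively elicitable* if some scoring function $S$ on $\mathsf A_{\rm sel}$ satisfies $\arg\min\bar S(\cdot,F)=T(F)$ for all $F\in\mathcal M$.

(ii) A functional $T\colon\mathcal M\to\mathsf A_{\rm exh}$ is *exhaustively elicitable* if some scoring function $S$ on $\mathsf A_{\rm exh}$ satisfies $\arg\min\bar S(\cdot,F)=\{T(F)\}$ for all $F\in\mathcal M$.

Thus (ii) is, word for word, condition (i) for the functional $F\mapsto\{T(F)\}$; cf. FFHR, Lemma 2.3. Remark 3.3 covers a weaker convention for distributions with $T(F)=\emptyset$.

Given $F,G\in\mathcal M$, we parametrise their mixtures by the odds of $F$:

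$$
H_c:=\frac{G+cF}{1+c},\qquad C:=\{c>0\mid H_c\in\mathcal M\}.
$$

**Definition 2.2.** A set-valued functional $T$ has the *proper-subset property* if there are $F,G\in\mathcal M$ for which $\emptyset\ne T(G)\subsetneq T(F)$ and $C$ is unbounded.

This is Definition 3.4 of FFHR, whose mixture weight is $\lambda=1/(1+c)$.

## 3 Structural results

### 3.1 A criterion for inclusion

**Proposition 3.1.** *Let $T$ be selectively elicitable, and let $F,G\in\mathcal M$ be such that $T(G)\neq\emptyset$ and $C$ is unbounded. Then*

$$
T(G)\subseteq T(F)\quad\Longleftrightarrow\quad T(H_c)=T(G)\ \text{ for all }c\in C.
$$

*Proof.* Let $S$ elicit $T$ and let $t\in T(G)$. Under $H_c$, the forecast $t$ scores at least as well as $x$ if and only if

$$
c\,\big[\bar S(t,F)-\bar S(x,F)\big]\ \le\ \bar S(x,G)-\bar S(t,G). \tag{3.1}
$$

The right-hand side is finite and non-negative, so (3.1) holds for all $c\in C$ exactly when the bracket is non-positive. Letting $x$ vary, we see that $t$ lies in every $T(H_c)$ if and only if $t\in T(F)$. In that case (3.1) is strict for $x\notin T(G)$, so also $T(H_c)\subseteq T(G)$. ∎

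### 3.2 Mutual exclusivity

**Theorem 3.2 (FFHR, Theorem 3.7).** *No functional $T\colon\mathcal M\to\mathsf A_{\rm exh}\subseteq2^{\mathsf A_{\rm sel}}$ with the proper-subset property is both selectively and exhaustively elicitable.*

*Proof.* Suppose $T$ is both, and take $F,G$ as in Definition 2.2. Proposition 3.1, applied to $T$ and to $\{T(\cdot)\}$, gives

$$
T(G)\subseteq T(F)\ \Longleftrightarrow\ T(H_c)=T(G)\ \text{ for all }c\in C\ \Longleftrightarrow\ \{T(G)\}\subseteq\{T(F)\}.
$$

Hence $T(G)=T(F)$, a contradiction. ∎

**Remark 3.3 (Empty values).** FFHR define selective elicitability by conditions on each $t\in T(H)$. Read literally, these require $\arg\min\bar S(\cdot,H)=T(H)$ only when $T(H)\ne\emptyset$, although the proof of their Proposition 3.3 uses the identity without this proviso.

Theorem 3.2 also holds under the literal reading. Take $F,G$ as in Definition 2.2 and let $S$ elicit $T$ exhaustively. If $T(H_c)=\emptyset$, then $\emptyset$ is the best exhaustive forecast under $H_c$, so (3.1) holds with $t=\emptyset$ and $x=T(F)$. The bracket is positive because $T(F)\neq\emptyset$. Such $c$ therefore form a bounded set. Consequently, the restriction of $T$ to $\{H\in\mathcal M\mid T(H)\ne\emptyset\}$ keeps the proper-subset property, and Theorem 3.2 applies to it.

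Remark 3.9 of FFHR leaves open whether the theorem has an analogue for identifiability. A functional is *selectively* or *exhaustively identifiable* if the respective part of Definition 2.1 holds with the minimisers of $\bar S(\cdot,F)$ replaced by the zeros of $\bar V(\cdot,F)=\int V(\cdot,y)\,\mathrm dF(y)$, for some integrable $\mathbb R^k$-valued function $V$. There is no such analogue.

**Example 3.4.** Let $\mathcal M$ be the convex class of distributions $F$ on $\mathbb R$ with finite mean $m(F)$, and put

$$
T(F)=\{0,m(F)\},\qquad \mathsf A_{\rm sel}=\mathbb R,\qquad \mathsf A_{\rm exh}=\big\{\{0,z\}\mid z\in\mathbb R\big\}.
$$

The proper-subset property holds, since $T(\delta_0)=\{0\}\subsetneq\{0,1\}=T(\delta_1)$. The set $\{0,z\}$ determines $z$, so we may define

$$
V_{\rm sel}(x,y)=x(x-y),\qquad V_{\rm exh}(\{0,z\},y)=z-y.
$$

Their expectations under $F$ are $x(x-m(F))$ and $z-m(F)$. The first vanishes exactly when $x\in T(F)$, and the second exactly when $\{0,z\}=T(F)$. Hence $T$ is identifiable in both senses.

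### 3.3 Transformations of set-valued functionals

The proof of Theorem 3.2 works for any map in place of $B\mapsto\{B\}$.

**Corollary 3.5.** *Let $\mathcal M$ be convex, and let $T$ and $T'=\varphi\circ T$ be selectively elicitable functionals with non-empty values, possibly on different action domains. Then $T(G)\subseteq T(F)$ implies $T'(G)\subseteq T'(F)$.*

*Proof.* Proposition 3.1 gives $T(H_c)=T(G)$, hence $T'(H_c)=T'(G)$, for all $c>0$. Now apply Proposition 3.1 to $T'$. ∎

**Example 3.6.** Let $\mathcal M$ consist of the finitely supported distributions on $\mathbb R$, and let $\alpha\in(0,1)$. The quantile $q_\alpha(F)=\{x\mid F(x-)\le\alpha\le F(x)\}$ is selectively elicited by $S(x,y)=(\mathbf 1\{y\le x\}-\alpha)(x-y)$; see Gneiting (2011). Its values are precisely the non-empty compact intervals, since $q_\alpha(\alpha\delta_a+(1-\alpha)\delta_b)=[a,b]$ for $a\le b$.

Any two such intervals lie in a third. By Corollary 3.5, every elicitable singleton-valued function of $q_\alpha$ is therefore constant. This rules out at once the interval as a whole, its length, its midpoint and either endpoint; cf. FFHR, Example 3.8(i) and Proposition 3.13.

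## 4 Connections to earlier arguments in the literature

### 4.1 Forecast evaluation

The CxLS\* property of FFHR states that $T$ equals $T(F)\cap T(G)$ on the proper mixtures of $F$ and $G$ in $\mathcal M$ whenever this intersection is non-empty. It refines the convex level sets condition of Osband (1985). FFHR derive it from selective elicitability in their Proposition 3.3. Their Theorem 3.5 then excludes an exhaustive score by comparing score differences at $F$ and $G$ and choosing a sufficiently small mixture weight.

As FFHR observe, this second step can instead be carried out with Theorem 3.3 of Brehmer and Strokorb (2019) when all mixtures of $F$ and $G$ lie in $\mathcal M$. That argument finds a mixture at which two forecasts tie, and Brehmer and Gneiting (2021, Proposition 2.5) give a set-valued version of it. This route still needs the first step. We know of no other proof of the theorem.

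The mechanisms behind Proposition 3.1 come from this work. Its forward implication is the nested case of CxLS\*. Its backward implication uses the same Archimedean principle as Theorem 3.5 of FFHR, and is related to the closedness of level sets studied by Frongillo and Kash (2021).

Our contribution is the observation that the two steps are the two directions of one equivalence, which can be read off from the single inequality (3.1). The original proof was already short and elementary, so the saving lies in its structure. The proof of Theorem 3.2 needs no intermediate CxLS\* property, no choice of a particular mixture, and no separate analysis of the exhaustive score.

### 4.2 Social choice

Both directions of Proposition 3.1 have older counterparts for voting rules that select the candidates with the best total score. They correspond to the consistency and continuity axioms of Young (1975), and to the reinforcement and overwhelming majority axioms of Myerson (1995). The parametrisation $G+cF$ mirrors the practice there of adding many copies of one electorate to another.

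## References

Brehmer, J. R., & Gneiting, T. (2021). Scoring interval forecasts: Equal-tailed, shortest, and modal interval. *Bernoulli, 27*, 1993–2010. arXiv:2007.05709.

Brehmer, J. R., & Strokorb, K. (2019). Why scoring functions cannot assess tail properties. *Electronic Journal of Statistics, 13*, 4015–4034. arXiv:1905.04233.

Fissler, T., Frongillo, R., Hlavinová, J., & Rudloff, B. (2021). Forecast evaluation of quantiles, prediction intervals, and other set-valued functionals. *Electronic Journal of Statistics, 15*, 1034–1084. arXiv:1910.07912.

Frongillo, R. M., & Kash, I. A. (2021). General truthfulness characterizations via convex analysis. *Games and Economic Behavior, 130*, 636–662. arXiv:1211.3043.

Gneiting, T. (2011). Making and evaluating point forecasts. *Journal of the American Statistical Association, 106*, 746–762.

Myerson, R. B. (1995). Axiomatic derivation of scoring rules without the ordering assumption. *Social Choice and Welfare, 12*, 59–74.

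Osband, K. H. (1985). *Providing incentives for better cost forecasting* (Doctoral dissertation). University of California, Berkeley.

Young, H. P. (1975). Social choice scoring functions. *SIAM Journal on Applied Mathematics, 28*, 824–838.
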